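\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\def\vq{\bm q}
\def\vR{\bm R}
\def\vr{\bm r}
\def\vu{\bm u}
\def\vv{\bm v}
\def\vw{\bm w}
\def\vc{\bm c}
\def\vX{\bm X}
\def\hz{\hat{\bm z}}
\def\cD{{\cal D}}
\def\VDG{V_{\rm DG}}
\def\Re{{\rm Re}\,}

\title{Critical velocity of a lattice of quantized vortex filaments\\ in rotating counterflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When rotating helium II carries a counterflow along the rotation axis, its array of quantized vortices breaks up into a polarized tangle. The onset is usually placed at the Donnelly-Glaberson velocity $\VDG=2(2\Omega\nu)^{1/2}$, which comes from a continuum theory with the line tension $\nu=\kappa\Lambda/4\pi$. We determine the onset for the discrete triangular lattice under the full Biot-Savart law with mutual friction, including all linear modes of the Brillouin zone.

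The Donnelly-Glaberson mode turns out to be the last Bloch mode to become unstable. For $10\le\Lambda\le16$, which covers laboratory rotation rates in $^4$He, we prove that the critical velocity lies between $0.637\VDG$ and $0.671\VDG$. The critical mode has a transverse wavelength of a few vortex spacings. A zigzag mode, in which alternate rows of vortices slide in opposite directions, gives the threshold in closed form to within 4\%. For thin cores we obtain $V_c^2=2\Omega\nu[1+3x+x^2-6.772x^3+O(x^4)]$ with $x=(4\Lambda)^{-1/3}$, so the discreteness of the lattice disappears only as the cube root of a logarithm. The threshold is independent of the friction coefficients and of the viscosity of the normal fluid. All results are derived analytically.
\end{abstract}
\maketitle

\section{INTRODUCTION}
Rotation arranges the quantized vortices of helium II into a lattice, and thermal counterflow drives them into a tangle. Swanson, Barenghi and Donnelly applied both at once and found that the lattice survives up to a critical counterflow velocity $V_{c1}$ \cite{SBD}. Vortex filament simulations later showed the lattice developing into a polarized tangle \cite{TAB,TBAM}, and this transition is one of the main subjects of the review by Tsubota, Kasamatsu and Araki \cite{TKA}.

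In those works the onset is attributed to the Donnelly-Glaberson (DG) instability \cite{Cheng,GJO}. Its threshold comes from equations that replace the vortices by a continuous vorticity. The purpose of this article is to find the threshold for the discrete filaments themselves. We show that it is about one third lower than the DG value, and that it belongs to a mode in which neighboring vortices move relative to each other.

Section \ref{when} describes the earlier research and states the results. Section \ref{linear} derives the linear equation of motion and an exact stability criterion. The lattice sums entering the criterion are evaluated in Sec.~\ref{sums}. In Sec.~\ref{critical} we minimize over all modes and compare the result with experiment. Section \ref{concl} contains the conclusions.

\section{WHEN IS A VORTEX ARRAY UNSTABLE?}\label{when}
\subsection{EARLIER RESEARCH ON ROTATING COUNTERFLOW}
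Glaberson, Johnson and Ostermeier showed that a vortex wave grows when the axial normal flow overtakes it \cite{GJO}. Let $p$ and $\vq$ be the wave numbers along and across the rotation axis, and $\Omega$ the angular velocity. In the continuum equations of Hall \cite{Hall,Sonin} the wave becomes unstable at
\begin{equation}
V^2=(2\Omega+\nu p^2)\Bigl(\nu+\frac{2\Omega}{p^2+|\vq|^2}\Bigr).
\label{hall}
\end{equation}
For $\vq=0$ the minimum over $p$ is $\VDG=2(2\Omega\nu)^{1/2}$. Ostermeier and Glaberson showed that the complete two-fluid equations give the same critical velocity, and also considered an isolated line \cite{OG}. The instability has attracted new interest through second sound measurements \cite{Dwivedi} and the visualization of the lattice \cite{Peretti,Lorin}. Lorin {\it et al.} have recently reexamined its continuum threshold \cite{Lorin}.

Equation (\ref{hall}) does not settle the problem. Its infimum is $(2\Omega\nu)^{1/2}=\VDG/2$, but this is approached only as $|\vq|\to\infty$. There the wavelength is shorter than the vortex spacing and the averaging has no meaning. The continuum theory thus leaves a factor of two open and selects no wavelength.

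The modes of the discrete lattice without counterflow have a long history. Raja Gopal treated $\vq=0$ \cite{Gopal}, and Tkachenko solved the case $p=0$ for all $\vq$ with elliptic functions \cite{Tka1,Tka2}. The mixed modes at long wavelengths are described in Refs.~\cite{WF,Sonin}. The interaction of bent parallel filaments is known from classical fluid dynamics \cite{Crow,RS}, and similar lattice sums describe flux lines in superconductors \cite{Brandt}. We use these ideas freely. To our knowledge, the counterflow threshold of the lattice has not been obtained from them.

\subsection{CRITICAL VELOCITY OF THE DISCRETE LATTICE}
We consider an infinite triangular lattice of filaments with circulation $\kappa$, effective core radius $a$, and area $\ell^2=\kappa/2\Omega$ per vortex. We define
\begin{equation}
\nu=\frac{\kappa\Lambda}{4\pi},\qquad
\Lambda=\ln\frac{\ell}{a}-\ln\frac{\sqrt3\,\Gamma(1/3)^3}{2\sqrt2\,\pi}=\ln\frac{\ell}{a}-1.3211,
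\label{Lambda}
\end{equation}
and assume $\Lambda\ge10$ throughout. For $^4$He with $a=1$ \AA, the range $10\le\Lambda\le16$ contains all $\Omega$ from $0.005$ to $700$ rad/sec.

A filament model describes only waves much longer than the core, so we admit the modes with $0<|p|a\le0.4$. The value of this cutoff plays no role, because the critical modes have $|p|\ell<1.2$. Let $V(\vq)$ be the counterflow velocity above which some mode with Bloch vector $\vq$ grows, and let $V_c=\inf_{\vq}V(\vq)$. We prove the following statements.

{\bf (A)} For every mutual friction coefficient $\alpha>0$ and every $\alpha'$,
\begin{equation}
V(\vq)=\inf_p\frac{\sqrt{\det D(\vq,p)}}{|p|},
\label{crit}
\end{equation}
where $D$ is the $2\times2$ matrix of Eq.~(\ref{D}). All modes with $p\neq0$ decay for $V<V_c$, and some grow exponentially for $V>V_c$. This holds whether the normal flow is prescribed or responds viscously to the vortices.

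{\bf (B)} The DG mode has the highest threshold in the Brillouin zone:
\begin{equation}
V(\vq)<V(0)\quad(\vq\ne0),\qquad (1-0.3/\Lambda)\VDG^2\le V(0)^2\le \VDG^2 .
\label{resB}
\end{equation}

{\bf (C)} For $10\le\Lambda\le16$,
\begin{equation}
1.57\Lambda+0.9\le\frac{2\pi V_c^2}{\kappa\Omega}\le1.583\Lambda+2.13 .
\label{resC}
\end{equation}
On this scale $\VDG^2$ is $4\Lambda$, so that $0.637<V_c/\VDG<0.671$. The critical mode has a transverse wavelength $2\pi/|\vq|<5.7\ell$.

{\bf (D)} Put $x=(4\Lambda)^{-1/3}$. Then $V_c^2\ge2\Omega\nu(1+2x)$ for all $\Lambda\ge10$. As $\Lambda\to\infty$,
\begin{equation}
V_c^2=2\Omega\nu\Bigl[1+3x+x^2-\Bigl(\frac{10}{3}+28E_6\Bigr)x^3+O(x^4)\Bigr],
\label{resD}
\end{equation}
where $E_6=0.12282$ is given by Eq.~(\ref{E6}). In this limit the critical mode has $|\vq|\ell\simeq4\sqrt\pi\,x$ and $|p|\ell\simeq4\sqrt\pi\,x^2$, and $\vq$ becomes perpendicular to a close-packed row of vortices.

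{\bf (E)} Every finite equilibrium array in an unbounded fluid with prescribed normal flow is unstable for $V>0.77\VDG$, whatever the number and arrangement of its vortices.

The leading term of Eq.~(\ref{resD}) is the infimum of the known formula (\ref{hall}). In helium, however, $x\simeq0.27$, and Eq.~(\ref{resC}) shows that $V_c^2$ exceeds this term by more than 60\%. Neither limit of the continuum theory gives the threshold of the real lattice.

\section{LINEAR DYNAMICS OF QUANTIZED VORTEX FILAMENTS}\label{linear}
\subsection{EQUATION OF MOTION}
We use the model of Refs.~\cite{Schwarz,TKA}. In the rotating frame a filament $\vX$ with unit tangent $\vX'$ moves as
\begin{equation}
\dot{\vX}=\vv_0+\alpha\vX'\times(\vv_n-\vv_0)-\alpha'\vX'\times[\vX'\times(\vv_n-\vv_0)].
\label{motion}
\end{equation}
Here $\vv_n=V\hz$ with $V\ge0$, and $\vv_0$ is the Biot-Savart velocity of all filaments minus $\Omega\hz\times\vX$. The straight lattice is at rest and feels no friction.

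Let the line at the site $\vR$ have the small transverse displacement $\vu\,e^{i\vq\cdot\vR+ipz}$, where we may take $p>0$. We write $J\vu=\hz\times\vu$, so that $J^2=-I$ and $J^\dagger=-J$. To first order the transverse part of $\vv_0$ has three contributions.

First, the line moves through the flow of the other straight lines and of the frame. This flow is incompressible and has the vorticity $-2\Omega$. Its strain vanishes at a lattice site by the sixfold symmetry, so it contributes $-\Omega J\vu$.

Second, the line acts on itself. With the resolution $\delta$ and the core parameter $a_0$, the desingularized law of Ref.~\cite{TKA} gives $-S(p)J\vu$, where
\[
S=\frac{\kappa p^2}{4\pi}\ln\frac{2\delta}{e^{1/4}a_0}
+\frac{\kappa}{2\pi}\int_\delta^\infty\frac{\cos pz+pz\sin pz-1}{z^3}\,dz .
\]
As $\delta\to0$ the integral is $\frac12p^2[\frac12-\gamma_E-\ln p\delta+o(1)]$, with Euler's constant $\gamma_E$. This leaves Kelvin's formula
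\begin{equation}
S(p)=\frac{\kappa p^2}{4\pi}L(p),\qquad L(p)=\ln\frac{2}{pa}-\gamma_E,\qquad a=e^{-1/4}a_0 .
\label{kelvin}
\end{equation}

Third, the other lines are bent. A bent line at the origin changes the vorticity by $\kappa(ip\vu-\hz\,\vu\cdot\nabla)\delta^2(\vr)e^{ipz}$. Its vector potential is obtained by replacing $\delta^2(\vr)$ with $K_0(pr)/2\pi$, where $K_n$ is the modified Bessel function. The transverse part of the curl is
\[
-\frac{\kappa}{2\pi}J\,(p^2I-\nabla\nabla)K_0(pr)\,\vu\,e^{ipz}
=-\frac{\kappa p^2}{4\pi}J\,[K_0(pr)I-K_2(pr)(2\hat{\vr}\hat{\vr}-I)]\,\vu\,e^{ipz}.
\]

Adding the three contributions gives $\vv_0=-JD\vu$, with the real symmetric matrix
\begin{equation}
D(\vq,p)=[\Omega+S(p)]I+\frac{\kappa p^2}{4\pi}{\sum_{\vR}}'\cos(\vq\cdot\vR)\,
[K_0(pR)I-K_2(pR)(2\hat{\vR}\hat{\vR}-I)].
\label{D}
\end{equation}
A prime on a sum excludes the origin. The part of $\vv_n-\vv_0$ normal to the line is $-V\partial_z\vu-\vv_0$. Hence Eq.~(\ref{motion}) becomes $\partial_t\vu=\vv_0-(\alpha J+\alpha')(V\partial_z\vu+\vv_0)$, or
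\begin{equation}
(\partial_t+ipV)\vu=-NH\vu,\qquad N=\alpha I+(1-\alpha')J,\qquad H=D+ipVJ .
\label{lin}
\end{equation}

\subsection{STABILITY CRITERION}
The Hermitian matrix $H$ measures the energy of the wave in the frame of the normal fluid. We apply the classical Kelvin-Tait-Chetaev argument. Equation (\ref{lin}) gives
\begin{equation}
\frac{d}{dt}\,\vu^\dagger H\vu=-2\alpha|H\vu|^2 .
\label{energy}
\end{equation}
If $H$ is positive definite, every eigenmode therefore decays.

If $H$ has a negative eigenvalue, some mode grows exponentially. To see this, note from Eq.~(\ref{energy}) that an eigenvector of $NH$ with a purely imaginary eigenvalue satisfies $H\vu=0$, so that the eigenvalue is zero. This eigenvalue has no Jordan block. Indeed, $NH\vu=\vv$ and $H\vv=0$ imply $\vv^\dagger N^{-1}\vv=0$, and hence $\vv=0$ because $\alpha>0$. If no mode grew, $e^{ipVt}\vu$ would thus converge to the kernel of $H$, and the energy would tend to zero. By Eq.~(\ref{energy}) this is impossible when the energy is initially negative.

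Section \ref{sums} shows that $D$ is positive definite. Since ${\rm tr}\,H={\rm tr}\,D$ and $\det H=\det D-p^2V^2$, we obtain Eq.~(\ref{crit}), which is the Landau criterion for the lattice. Modes with $p=0$ do not feel the counterflow.

\subsection{MOTION OF THE NORMAL FLUID}
The criterion does not depend on holding the normal fluid fixed. Let $\vv_n=V\hz+\vw$, where $\vw$ is incompressible and obeys the linearized Navier-Stokes equation in the rotating frame, with density $\rho_n$ and viscosity $\mu_n>0$. A line force has to be smoothed. We spread it over the cross section with any radial weight of bounded Fourier support, and use the same weight to define the transverse normal velocity $\bar{\vw}$ on a line.

The slip velocity is $\vc=\bar{\vw}-ipV\vu-\vv_0$, and Eq.~(\ref{motion}) gives
\[
H\vu=J(\bar{\vw}-\vc),\qquad(\partial_t+ipV)\vu=\bar{\vw}-\vc+(\alpha J+\alpha')\vc .
\]
The friction force per unit length on the normal fluid is $-\rho_s\kappa(\alpha-\alpha'J)\vc$, where $\rho_s$ is the superfluid density. From the two relations above,
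\[
\frac12\frac{d}{dt}\,\vu^\dagger H\vu=\Re[\bar{\vw}^\dagger(\alpha-\alpha'J)\vc]-\alpha|\vc|^2 .
\]
The first term on the right is balanced by the work done on the normal fluid. The pressure, Coriolis and advection terms do no work. Integration over a lattice cell therefore yields
\begin{equation}
\frac{d}{dt}\Bigl[\frac{\rho_s\kappa}{2}\vu^\dagger H\vu+\frac{\rho_n}{2}\int|\vw|^2\Bigr]
=-\rho_s\kappa\alpha|\vc|^2-\mu_n\int|\nabla\vw|^2 .
\end{equation}
For given $\vq$ and $p$, only finitely many Fourier components of $\vw$ couple to $\vu$, and the others decay. A neutral mode must have $\vw=0$ and $\vc=0$, and hence $H\vu=0$. For $\det H\neq0$ the preceding argument then applies unchanged, which completes (A).

\subsection{FINITE ARRAYS}
For a finite equilibrium array, Eq.~(\ref{lin}) holds with one $2\times2$ block of $D$ for each pair of lines. The strain at a vortex need not vanish, but it adds only a traceless symmetric matrix to the diagonal block $[\Omega+S(p)]I$. A circularly polarized displacement of a single line, with unit norm and the appropriate helicity, therefore has
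\[
\vu^\dagger H\vu=\Omega+S(p)-pV .
\]
Choose $p^2\ell^2=2\pi/\Lambda$. Then $L(p)\le\Lambda+0.172+\frac12\ln2\Lambda$, and the energy is negative when
\begin{equation}
\frac{V}{\VDG}>\frac{1}{\sqrt2}\Bigl(1+\frac{0.172+\frac12\ln2\Lambda}{2\Lambda}\Bigr).
\end{equation}
The right-hand side is below $0.767$ for $\Lambda\ge10$. The instability argument above did not use the size of the matrices, so (E) follows.

\section{ELASTIC MATRIX OF THE TRIANGULAR LATTICE}\label{sums}
\subsection{RECIPROCAL LATTICE REPRESENTATION}
We introduce the dimensionless quantities
\begin{equation}
k=\frac{(q_1+iq_2)\ell}{2\sqrt\pi},\qquad y=|k|^2,\qquad s=\frac{p^2\ell^2}{4\pi},\qquad
\cD=\frac{D}{2\Omega},\qquad F=\frac{\det\cD}{s}.
\end{equation}
Our task is to find
\begin{equation}
W\equiv\frac{2\pi V_c^2}{\kappa\Omega}=\inf_{k,s}F(k,s).
\end{equation}
The reciprocal lattice consists of the points $G\in\sqrt{y_1}\,(\mathbb Z+e^{i\pi/3}\mathbb Z)$ with $y_1=2\pi/\sqrt3=3.6276$, and its cell has the area $\pi$. By symmetry we may take $k$ in the triangle with the vertices $0$, $M=\sqrt{y_1}/2$ and $K=\sqrt{y_1/3}\,e^{i\pi/6}$. Thus $\theta=\arg k\in[0,\pi/6]$ and $y\le y_1/3<1.21$.

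We use two standard evaluations. The Epstein zeta function of this lattice has the values
\begin{equation}
{\sum_G}'\Bigl(\frac{y_1}{|G|^2}\Bigr)^n=7.7111,\ \ 6.3759,\ \ 6.0314,\ \ 6.0098\qquad(n=2,3,5,6).
\label{epstein}
\end{equation}
The sums $E_n=\sum'G^{-n}$ $(n\ge3)$ vanish unless $n$ is a multiple of 6, and \cite{DLMF}
\begin{equation}
E_6=\frac{\Gamma(1/3)^{18}}{8960\,\pi^6y_1^3}=0.12282 .
\label{E6}
\end{equation}

For complex $z=z_1+iz_2$ let $\sigma(z)=\bigl(\begin{smallmatrix}z_1&z_2\\ z_2&-z_1\end{smallmatrix}\bigr)$, whose eigenvalues are $\pm|z|$. Equation (\ref{D}) has the form
\begin{equation}
\cD=\bigl(\tfrac12+sg\bigr)I+\tfrac12\sigma(B),\qquad g=L(p)+{\sum_{\vR}}'K_0(pR)\cos(\vq\cdot\vR).
\label{gB}
\end{equation}
We convolve the kernels with a narrow Gaussian and apply the Poisson summation formula. The added term $\vR=0$ vanishes for the traceless kernel. For $K_0$ it is $L(p)+c_\epsilon+o(1)$, where $c_\epsilon$ depends on neither $\vq$ nor $p$. With $k_G=k+G$, this gives
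\begin{equation}
g=\lim_{\epsilon\to0}\Bigl[\frac12\sum_G\frac{e^{-\epsilon|k_G|^2}}{|k_G|^2+s}-c_\epsilon\Bigr],\qquad
B=\lim_{\epsilon\to0}\sum_G\frac{k_G^2\,e^{-\epsilon|k_G|^2}}{|k_G|^2+s}.
\label{poisson}
\end{equation}
The limit of $g-1/2s$ at $k=0$, $s\to0$ is the regular part of the periodic Green function of the lattice. By Kronecker's limit formula it equals the $\Lambda$ of Eq.~(\ref{Lambda}); it is the logarithm in Tkachenko's lattice energy \cite{Tka1,Sonin2}. Eliminating $c_\epsilon$, we obtain
\begin{equation}
g=\Lambda+\frac{1}{2(y+s)}+\frac12{\sum_G}'\Bigl[\frac{1}{|k_G|^2+s}-\frac1{|G|^2}\Bigr].
\label{g}
\end{equation}
Here and below the six points $e^{in\pi/3}G$ are summed together. The grouped terms are $O(|G|^{-4})$ uniformly in $\epsilon$, which justifies the limit.

Let $\Pi_G=\frac12[I-\sigma(k_G/\bar k_G)]$ be the projector perpendicular to $k_G$. For $k\neq0$, Eqs.~(\ref{gB})--(\ref{g}) separate $\cD$ into an in-plane part and a tension part:
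\begin{align}
&\cD=\cD_0+sT,\qquad \cD_0=\tfrac12[I+\sigma(\bar f)],\qquad
f=\lim_{\epsilon\to0}\sum_G\frac{\bar k_G}{k_G}e^{-\epsilon|k_G|^2},\label{split}\\
&T=\frac{\Pi_0}{y+s}+\tilde T,\qquad
\tilde T=\Lambda I+{\sum_G}'\Bigl[\frac{\Pi_G}{|k_G|^2+s}-\frac{I}{2|G|^2}\Bigr].\label{T}
\end{align}

\subsection{IN-PLANE STIFFNESS}
The matrix $\cD_0$ describes Tkachenko waves. We rederive its elliptic representation \cite{Tka2} in a form that gives explicit bounds.

Let $h(w)=(\bar w/w)e^{-\epsilon|w|^2}$, and expand $h(G+k)$ to second order in $k$ and $\bar k$ for $G\ne0$ and $y<y_1$. The sixfold symmetry removes all these terms from the sum except $\frac12\bar k^2\sum'\partial_{\bar w}^2h(G)$. The last sum is a Riemann sum:
\[
{\sum_G}'(\epsilon^2|G|^2-2\epsilon)e^{-\epsilon|G|^2}\to\int_0^\infty(t-2)e^{-t}dt=-1 .
\]
The Taylor remainder is $O(|G|^{-3})$ uniformly in $\epsilon$, so we may set $\epsilon=0$ in it and expand $1/(G+k)$ in a geometric series. The result is
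\begin{equation}
f=\frac{\bar k}{k}-\frac{\bar k^2}{2}+\sum_{j\ge1}k^{6j-2}{\sum_G}'\frac{|G|^2-y}{G^{6j}} .
\label{fseries}
\end{equation}

Let $\wp$ and $\zeta=1/k-\sum_jE_{6j}k^{6j-1}$ be the Weierstrass functions of the reciprocal lattice. The function $\zeta-\bar k$ is periodic, by Legendre's relation and the sixfold symmetry. Equation (\ref{fseries}) shows that $f-\frac12[\wp-(\zeta-\bar k)^2]$ is holomorphic for $y<y_1$ and vanishes at $k=0$. Being periodic, it is entire and bounded, and hence zero:
\begin{equation}
f=\tfrac12\bigl[\wp(k)-(\zeta(k)-\bar k)^2\bigr].
\label{ell}
\end{equation}
Comparing the terms in $k^4$ gives $\sum'|G|^2G^{-6}=\frac72E_6$.

Put $\beta=fk/\bar k$. With axes parallel and perpendicular to $\vq$ we have $\cD_0=\frac12[I+\sigma(\bar\beta)]$. We write
\begin{equation}
d=(\cD_0)_{\parallel\parallel}=\tfrac12(1+\Re\beta),\qquad \omega^2=\det\cD_0=\tfrac14(1-|\beta|^2).
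\end{equation}
Equation (\ref{fseries}) becomes
\begin{equation}
\beta=1-\frac y2+E_6y^2\Bigl(\frac72-y\Bigr)e^{6i\theta}+\Delta,\qquad |\Delta|\le0.01y^5 .
\label{beta}
\end{equation}
The bound on $\Delta$ follows from $y/|G|^2\le1/3$ and Eq.~(\ref{epstein}), since
\[
|\Delta|\le{\sum_G}'\sum_{j\ge2}\Bigl(\frac{y}{|G|^2}\Bigr)^{3j-1}\le\frac{27}{26}\cdot6.032\,\Bigl(\frac{y}{y_1}\Bigr)^5 .
\]

For $y\le1$, the point $\beta$ lies in the disc with the center $b=1-y/2$ and the radius $\varrho=E_6y^2(\frac72-y)+0.01y^5$. Let
\[
\beta_+(y)=b+\varrho,\qquad m(y)=\sqrt{1-\beta_+^2}.
\]
The function $\beta_+$ is convex on $[0,1]$, because $\beta_+''=E_6(7-6y)+0.2y^3>0$. Its values at $y=0,\frac14,\frac12,1$ are $1$, $0.89996$, $0.84243$ and $0.81705$. Its cubic part decreases to $0.807$ at $y=1$, so that $0.8<\beta_+\le1$. Hence $m^2$ and $m$ are concave and lie above their chords:
\begin{equation}
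4\omega^2\ge m^2\ge0.332y,\qquad
m\ge\begin{cases}1.74y,&0\le y\le\frac14,\\ 0.332+0.412y,&\frac14\le y\le\frac12,\\ 0.5+0.076y,&\frac12\le y\le1.\end{cases}
\label{chords}
\end{equation}

For $y>1$, the zone boundary requires $\cos^2\theta\le y_1/4y<0.907$. Thus $\theta>\pi/12$ and $\cos6\theta<0$. In Eq.~(\ref{beta}) we have $0.395<b<0.5$, the anisotropic term has modulus below $0.412$, and $|\Delta|<0.026$. Therefore $|\beta|<\sqrt{0.5^2+0.412^2}+0.026<0.674$ and $\Re\beta>-0.043$, which gives
\begin{equation}
2\omega>0.738,\qquad d/y>0.39\qquad(y>1).
\label{corner}
\end{equation}
In particular, $\cD_0$ is positive definite for every $k\ne0$ in the zone.

\subsection{LINE TENSION}
At $s=0$, the eigenvalues of $\tilde T$ are
\[
\Lambda+\frac12{\sum_G}'\Bigl(\frac1{|k_G|^2}-\frac1{|G|^2}\Bigr)\pm\frac12\Bigl|\wp(k)-\frac1{k^2}\Bigr| .
\]
To bound the sum, put $\tau=|k|/|G|$ and $\psi=\arg(-k/G)$, and use
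\[
\frac{|G|^2}{|k_G|^2}=\frac1{1-\tau^2}\sum_{n\in\mathbb Z}\tau^{|n|}e^{in\psi}.
\]
The sixfold average keeps only the multiples of 6. They form a Poisson kernel, which is at least $(1-\tau^6)/(1+\tau^6)$. Since $\tau^2\le1/3$, the average of $|G|^2/|k_G|^2$ is at least
\[
\frac{1+\tau^2+\tau^4}{1+\tau^6}\ge1+\tau^2+\frac{15}{28}\tau^4 .
\]
Equation (\ref{epstein}) now gives $\frac12\sum'(|k_G|^{-2}-|G|^{-2})\ge0.292y+0.035y^2$.

The Laurent series of $\wp$, with $|E_{6j}|\le6.01y_1^{-3j}$ for $j\ge2$, gives
\[
\frac12\Bigl|\wp-\frac1{k^2}\Bigr|\le\frac12\sum_{j\ge1}(6j-1)|E_{6j}|y^{3j-1}\le0.308y^2+0.016y^5 .
\]
The difference $0.292y-0.273y^2-0.016y^5$ is nonnegative for $y\le1$ and exceeds $-0.09$ for $y\le1.21$.

For $s>0$, Eq.~(\ref{T}) shows that
\begin{equation}
0\le\tilde T(k,0)-\tilde T(k,s)\le s{\sum_G}'|k_G|^{-4}\,I\le3sI .
\label{sdep}
\end{equation}
To check the last constant, note that the squared distances from our triangle to the six nearest lattice points are at least $y_1$ times $\frac14,\frac13,\frac34,1,1,1$. These points contribute at most $2.27$. For all other points $|k_G|\ge\frac23|G|$, and they contribute at most $(\frac32)^4(7.712-6)/y_1^2<0.66$. We conclude that
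\begin{equation}
\tilde T\ge\lambda I,\qquad\lambda=\Lambda_0-3s,\qquad
\Lambda_0=\begin{cases}\Lambda,&y\le1,\\ \Lambda-0.09,&y>1.\end{cases}
\label{Tbound}
\end{equation}
The same expansions show that $\tilde T=\Lambda I+O(y+s)$, uniformly in $\Lambda$.

For $s\le1$ we have $\lambda>0$, so that $\cD\ge\cD_0+s\lambda I+s\Pi_0/(y+s)>0$. Taking determinants gives the basic inequality
\begin{equation}
F\ge\lambda+\frac{\omega^2}{s}+s\lambda^2+\frac{d+s\lambda}{y+s}\qquad(k\ne0,\ s\le1).
\label{basic}
\end{equation}

\subsection{SHORT WAVES}
For $s\ge1$ the bent lines hardly interact, and we return to Eq.~(\ref{D}). Since $K_n$ increases with $n$,
\[
K_0(t)+K_2(t)\le K_{1/2}(t)+K_{5/2}(t)=\sqrt{\frac{\pi}{2t}}\,e^{-t}\Bigl(2+\frac3t+\frac3{t^2}\Bigr).
\]
The last expression multiplied by $t^2$ decreases for $t\ge3/2$, so it suffices to bound $s\sum'(K_0+K_2)$ with this estimate at $s=1$. The six nearest lines have $pR=2\sqrt{y_1}>3.8$ and contribute less than $0.26$. The $j$th hexagonal shell with $j\ge2$ has $6j$ lines with $pR>3.29j$, and these shells together contribute less than $0.03$. The total is below $1/2$, so that $\cD\ge sL(p)I$.

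Now $L=\Lambda+0.1715-\frac12\ln s$, and $sL^2$ increases with $s$ as long as $L\ge1$. This holds for $pa\le0.4$. Therefore
\begin{equation}
F\ge sL^2\ge\Lambda^2\qquad(s\ge1).
\label{short}
\end{equation}

\section{ONSET OF THE INSTABILITY}\label{critical}
\subsection{DONNELLY-GLABERSON MODE}
At $\vq=0$ the traceless part of $\cD$ vanishes by symmetry. Equations (\ref{g}) and (\ref{epstein}) give
\[
1+s\Lambda-0.3s^2\le\tfrac12+sg(0,s)\le1+s\Lambda .
\]
For $s\le1$ the matrix is thus positive and $F\ge4(\Lambda-0.3)$. The same bound holds for $s\ge1$ by Eq.~(\ref{short}). At $s=1/\Lambda$ we have $F\le4\Lambda$. This proves the second part of Eq.~(\ref{resB}).

For $\vq\ne0$, the positivity of $K_0$ in Eq.~(\ref{gB}) gives $g(k,s)<g(0,s)$. Hence
\[
\det\cD(k,s)\le[\tfrac12+sg(k,s)]^2<\det\cD(0,s).
\]
Taking $s$ at the minimum for $\vq=0$ gives $V(\vq)<V(0)$ and completes (B). Lines that bend in phase reinforce each other's restoring force, and this makes the DG mode the stiffest one.

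\subsection{ZIGZAG MODE}
At $k=M$ the factor $e^{i\vq\cdot\vR}$ is $+1$ and $-1$ on alternate close-packed rows. The odd periodic function $\zeta-\bar k$ vanishes there, and $\wp(M)$ is the real root of $4\wp^3=140E_6$. Equation (\ref{ell}) gives
\begin{equation}
\beta_M=\tfrac12\wp(M)=\frac{\sqrt3\,\Gamma(1/3)^6}{2^{14/3}\pi^3}=0.81298 .
\end{equation}

To find $g$, let $Z(\epsilon)=\sum'e^{-\epsilon|G|^2}/|G|^2$. The points $G/2$ form the reciprocal lattice itself and three translates equivalent to $M+G$. The sum in Eq.~(\ref{poisson}) at $k=M$, $s=0$ is therefore $\frac13[4Z(\epsilon/4)-Z(\epsilon)]$. The difference $Z(\epsilon/4)-Z(\epsilon)$ is a Riemann sum for $\int_0^\infty(e^{-t/4}-e^{-t})dt/t=\ln4$. Consequently
\begin{equation}
g_M\equiv g(M,0)=\Lambda+\tfrac43\ln2 .
\end{equation}

Thus $\cD_0={\rm diag}(1+\beta_M,1-\beta_M)/2$ and $T(M,0)={\rm diag}(g_M-\beta_M,g_M+\beta_M)$. Since $T(M,s)\le T(M,0)$,
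\[
F(M,s)\le\frac{1-\beta_M^2}{4s}+g_M+\beta_M^2+s(g_M^2-\beta_M^2).
\]
Minimizing over $s$ yields
\begin{equation}
W\le W_M\equiv g_M+\beta_M^2+\sqrt{(1-\beta_M^2)(g_M^2-\beta_M^2)}\le1.583\Lambda+2.13,
\label{WM}
\end{equation}
which is the upper bound in Eq.~(\ref{resC}). In this mode each vortex traces an ellipse elongated along its row, and adjacent rows move in opposite directions.

\subsection{LOWER BOUND FOR ALL MODES}
We now show that no mode does much better. The first step is the inequality
\begin{equation}
F(k,s)\ge\min\{1.7\Lambda+1,\ \Psi(k)\},\qquad\Psi=\Lambda_0(1+2\omega)+\frac dy .
\label{Psi}
\end{equation}
For $k=0$ or $s\ge1$ we already know that $F>1.7\Lambda+1$. For $0.1\le s\le1$, Eq.~(\ref{basic}) gives $F\ge\lambda+s\lambda^2$. This expression increases with $s$, since its derivative is $\lambda(\lambda-6s)-3$ and $\lambda>6.9$. Hence
\[
F\ge(\Lambda-0.39)+0.1(\Lambda-0.39)^2>1.7\Lambda+1 .
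\]

For $s<0.1$ we use $\omega^2/s+s\lambda^2\ge2\omega\lambda$ and $2\omega\le1$ in Eq.~(\ref{basic}), and obtain
\[
F\ge\Psi+s\Bigl[\frac{\lambda-d/y}{y+s}-6\Bigr].
\]
The bracket is positive for $y\ge1/8$, because there $\lambda>9.6$ and $d/y+6(y+s)\le8.75+0.6$. If the bracket is negative, then $y<1/8$ and $d/y>\lambda-1.35$. The last term of Eq.~(\ref{basic}) lies between $d/y$ and $\lambda$, so in this case $F\ge2\lambda-1.35\ge2\Lambda-1.95>1.7\Lambda+1$. This proves Eq.~(\ref{Psi}).

The second step is to bound $\Psi$. For $y>1$, Eq.~(\ref{corner}) gives $\Psi>1.73\Lambda$. For $y<1/\Lambda$, Eq.~(\ref{beta}) gives $d>0.97$, and so $\Psi>1.97\Lambda$. These values and $1.7\Lambda+1$ all exceed both $1.57\Lambda+0.9$ and $\Lambda(1+2x)$ when $\Lambda\ge10$.

It remains to treat $1/\Lambda\le y\le1$. Put $t=\beta_+-\Re\beta\ge0$. The inequality $|\beta-b|\le\varrho$ implies $|\beta|^2\le\beta_+^2-2bt$. The square root has slope at least $1/2$ on $[0,1]$, so that $2\omega\ge m+bt$. Since $\Lambda b\ge1/2y$, the term proportional to $t$ in $\Psi$ is nonnegative, and
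\begin{equation}
\Psi\ge\Lambda+\Lambda m+\frac{d_+}{y},\qquad d_+=\frac{1+\beta_+}{2}.
\label{Psi2}
\end{equation}
Here $d_+\ge0.9$, and $d_+\ge0.9375$ for $y\le1/4$.

On the three intervals of Eq.~(\ref{chords}), the inequality between arithmetic and geometric means shows that $16m+d_+/y$ is at least
\[
2\sqrt{27.84\cdot0.9375},\qquad5.312+2\sqrt{6.592\cdot0.9},\qquad8+2\sqrt{1.216\cdot0.9},
\]
respectively. Each number exceeds $10.09$. The expression $\Lambda m+d_+/y$ is linear in $\Lambda$ and is at least $0.9$ at $\Lambda=0$. For $\Lambda\le16$ it is therefore at least $0.9+0.574\Lambda$. This proves the lower bound in Eq.~(\ref{resC}). It also shows that $\sqrt{W/W_M}>0.96$ in that range.

For arbitrary $\Lambda\ge10$, the first inequality of Eq.~(\ref{chords}) gives
\[
\Lambda m+\frac{d_+}{y}\ge\Lambda\sqrt{0.332y}+\frac{0.9}{y}\ge3\Bigl(\frac{0.9\cdot0.332\,\Lambda^2}{4}\Bigr)^{1/3}>2x\Lambda ,
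\]
which is the first assertion of (D).

Finally we locate the critical mode for $10\le\Lambda\le16$. Both $1.7\Lambda+1$ and $1.97\Lambda$ exceed $W_M$, which excludes $s\ge0.1$ and $y<1/\Lambda$. For $1/\Lambda\le y\le0.1$, Eq.~(\ref{Psi2}) gives
\[
\Psi\ge\Lambda+1.74\Lambda y+\frac{0.93}{y}\ge1.174\Lambda+9.3>W_M .
\]
The minimum of $F$ thus has $y>0.1$ and $s<0.1$. This means $2\pi/|\vq|<5.7\ell$ and $p\ell<1.2$, and completes (C).

\subsection{LIMIT OF THIN CORES}
Put $y=4x^2Q$ and $s=4x^4P$, and recall that $\Lambda=1/4x^3$. Let $P$ and $Q$ range over a compact subset of $(0,\infty)$. Equation (\ref{beta}) and $\tilde T=\Lambda I+O(y+s)$ give
\begin{align*}
\cD_{\parallel\parallel}&=1+xP-x^2Q+O(x^4),\\
\frac{\cD_{\perp\perp}}{s\Lambda}&=1+x\Bigl(\frac QP+\frac1Q\Bigr)-x^3\Bigl(\frac P{Q^2}+28E_6\frac{Q^2}{P}\cos6\theta\Bigr)+O(x^5),
\end{align*}
and $\cD_{\parallel\perp}=O(x^4)$. Hence, uniformly in $\theta$,
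\begin{equation}
\frac F\Lambda=1+xf_1+x^2f_2+x^3f_3+O(x^4),
\label{expand}
\end{equation}
where
\[
f_1=P+\frac QP+\frac1Q,\qquad f_2=\frac PQ,\qquad
f_3=-1-\frac P{Q^2}-\frac{Q^2}{P}(1+28E_6\cos6\theta).
\]
The three terms of $f_1$ represent the line tension, the shear stiffness of the lattice, and the restoring force of the inertial wave. Their competition produces the exponent $1/3$.

We must check that the minimum lies in this scaling region. The choice $P=Q=1$ shows that $W\le\Lambda(1+4x)$ for large $\Lambda$. By the preceding subsection, any mode with $F\le\Lambda(1+4x)$ has $s<0.1$ and $0<y\le1$. There $\lambda\ge\Lambda-0.3$, $\omega^2\ge0.083y$ and $d\ge1/2$. Equation (\ref{basic}) then shows that each of $y/s$, $s\Lambda^2$ and $1/(y+s)$ is $O(x^{-2})$. The second bound gives $s=O(x^4)$. The third then gives $y\ge{\rm const}\cdot x^2$. The first finally gives $s\ge{\rm const}\cdot x^4$ and $y=O(x^2)$. Thus $P$ and $Q$ stay in a fixed compact set.

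The function $f_1$ has its unique minimum, equal to 3, at $P=Q=1$. In the variables $(\ln P,\ln Q)$ its Hessian there is $\bigl(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\bigr)$, and the gradient of $f_2$ is $(1,-1)$. The minimum of $f_1+xf_2$ is therefore $3+x-x^2/3+O(x^3)$, attained at $P,Q=1+O(x)$. The term $f_3$ is smallest at $\theta=0$, where it is $-3-28E_6+O(x)$. Inserting these values in Eq.~(\ref{expand}) gives Eq.~(\ref{resD}). The minimizing mode has $P,Q\to1$ and $1-\cos6\theta=O(x)$, which completes (D).

\subsection{COMPARISON WITH EXPERIMENT AND SIMULATION}
For $^4$He with $\kappa=9.97\times10^{-4}$ cm$^2$/sec, $a=1$ \AA\ and $\Omega=1$ rad/sec, we have $\Lambda=13.3$. Equation (\ref{resC}) gives
\[
0.058\ {\rm cm/sec}<V_c<0.061\ {\rm cm/sec},
\]
whereas $\VDG=0.092$ cm/sec. The first critical velocity of Ref.~\cite{SBD} is quoted as $V_{c1}=0.053\sqrt\Omega$ in cgs units \cite{Sciacca}. The lattice threshold is 10--15\% above this value and $\VDG$ is about 70\% above it. The comparison is only indicative, because the experiment has walls and a nonuniform normal flow.

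The simulation shown in Ref.~\cite{TKA} used $\Omega=4.98\times10^{-2}$ rad/sec and $V=0.08$ cm/sec. With the same core radius, an infinite lattice has $V_c\simeq0.014$ cm/sec and $\VDG\simeq0.022$ cm/sec. That run therefore lies above the thresholds of all Bloch vectors.

The two velocities can be distinguished in the interval $V_c<V<V(0)$. There the in-phase Kelvin wave is damped, and every growing mode displaces neighboring vortices by different amounts. This is the kind of motion that can bring vortices together, whereas the DG mode keeps all horizontal separations fixed.

\section{CONCLUSIONS}\label{concl}
We have determined the linear stability threshold of a triangular lattice of Biot-Savart filaments in axial counterflow. The thresholds of the Bloch modes form a band, and the DG velocity lies at its upper edge. The lower edge is the critical velocity. In helium II it is close to $0.65\VDG$, and the closed formula (\ref{WM}) gives it to within 4\%. For thin cores it follows the expansion (\ref{resD}), whose leading correction is set by the shear stiffness of the lattice.

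The analysis is linear and neglects walls and pinning. For finite arrays we have only the upper bound (E). We have shown that the zigzag mode is nearly critical in helium, but not that it is exactly critical, and for very thin cores it is not. The nonlinear fate of the unstable modes and the second critical velocity of Ref.~\cite{SBD} remain open. The predicted relative motion of neighboring vortices could be tested by visualizing the lattice just above the onset.

\begin{thebibliography}{99}
\bibitem{SBD} C. E. Swanson, C. F. Barenghi, and R. J. Donnelly, Phys. Rev. Lett. {\bf 50}, 190 (1983).
\bibitem{TAB} M. Tsubota, T. Araki, and C. F. Barenghi, Phys. Rev. Lett. {\bf 90}, 205301 (2003).
\bibitem{TBAM} M. Tsubota, C. F. Barenghi, T. Araki, and A. Mitani, Phys. Rev. B {\bf 69}, 134515 (2004).
\bibitem{TKA} M. Tsubota, K. Kasamatsu, and T. Araki, arXiv:cond-mat/0309364.
\bibitem{Cheng} D. K. Cheng, M. W. Cromar, and R. J. Donnelly, Phys. Rev. Lett. {\bf 31}, 433 (1973).
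\bibitem{GJO} W. I. Glaberson, W. W. Johnson, and R. M. Ostermeier, Phys. Rev. Lett. {\bf 33}, 1197 (1974).
\bibitem{Hall} H. E. Hall, Proc. R. Soc. London A {\bf 245}, 546 (1958).
\bibitem{Sonin} E. B. Sonin, Rev. Mod. Phys. {\bf 59}, 87 (1987).
\bibitem{OG} R. M. Ostermeier and W. I. Glaberson, J. Low Temp. Phys. {\bf 21}, 191 (1975).
\bibitem{Dwivedi} R. Dwivedi {\it et al.}, Phys. Fluids {\bf 36} (2024), arXiv:2407.06311.
\bibitem{Peretti} C. Peretti, J. Vessaire, \'E. Durozoy, and M. Gibert, Sci. Adv. {\bf 9}, eadh2899 (2023).
\bibitem{Lorin} F. Lorin, C. Peretti, C. Bourjaillat, P. \v{S}van\v{c}ara, P.-P. Cortet, and M. Gibert, arXiv:2607.00821.
\bibitem{Gopal} E. S. Raja Gopal, Ann. Phys. (N.Y.) {\bf 29}, 350 (1964).
\bibitem{Tka1} V. K. Tkachenko, Sov. Phys. JETP {\bf 22}, 1282 (1966).
\bibitem{Tka2} V. K. Tkachenko, Sov. Phys. JETP {\bf 23}, 1049 (1966).
\bibitem{WF} M. R. Williams and A. L. Fetter, Phys. Rev. B {\bf 16}, 4846 (1977).
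\bibitem{Crow} S. C. Crow, AIAA J. {\bf 8}, 2172 (1970).
\bibitem{RS} A. C. Robinson and P. G. Saffman, J. Fluid Mech. {\bf 125}, 411 (1982).
\bibitem{Brandt} E. H. Brandt, Rep. Prog. Phys. {\bf 58}, 1465 (1995).
\bibitem{Schwarz} K. W. Schwarz, Phys. Rev. B {\bf 31}, 5782 (1985).
\bibitem{DLMF} {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chap. 23.
\bibitem{Sonin2} E. B. Sonin, {\it Tkachenko waves}, arXiv:1311.1781.
\bibitem{Sciacca} M. Sciacca, M. S. Mongiov\`{\i}, and D. Jou, arXiv:0711.0723.
\end{thebibliography}

\end{document}
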